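# The G-theory spectrum of a monoid scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu, Lorscheid and Santhanam defined the K-theory and G-theory of schemes over $\mathbb F_1$, and identified the K-theory of a point with the sphere spectrum. We compute the G-theory spectrum of every toric monoid scheme, with no smoothness or completeness hypothesis. It splits over the subgroups of the character lattice. Each summand is a classifying space smashed with a shifted Spanier–Whitehead dual of an explicit finite complex. The splitting holds for all normal monoid schemes of finite type. For arbitrary monoid schemes of finite type we give a homotopy colimit formula.

## 1. Introduction

We write $\mathbb S$ for the sphere spectrum, $\mathbb S[T]=\Sigma^\infty T_+$, $\oplus$ for the wedge of spectra, $D$ for Spanier–Whitehead duality, and $T^+$ for the one-point compactification.

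Let $X$ be a monoid scheme of finite type. Chu, Lorscheid and Santhanam [CLS] defined $K(X)$ using locally projective sheaves and $G(X)$ using all coherent sheaves. Haesemeyer and Weibel [HW1] introduced a more tractable theory $K'(X)$, which uses only partially cancellative sheaves.

### Previous results

* For an abelian group $\Gamma$, $K(\operatorname{Spec}\Gamma_+)\simeq\mathbb S[B\Gamma]$ [CLS, Theorem 5.9]. Also $G(\operatorname{Spec}\Gamma_+)\simeq\bigoplus_{H\le\Gamma}\mathbb S[B(\Gamma/H)]$. This is the Segal–tom Dieck splitting; see [CW, §2].
* The group $G_0(\mathbb P^1)$ is free abelian of infinite rank [Sz, CLS].
* Eberhardt, Lorscheid and Young [ELY] computed $K(X)$ for integral $X$.
* Haesemeyer and Weibel proved localization and homotopy invariance for $K'$, and showed $K'(\mathbb P^n)\simeq\mathbb S^{\oplus(n+1)}$ [HW1]. In [HW2] they showed that $K'(X)$ is a sum of copies of $\mathbb S$ for *smooth proper* toric $X$, and that $K'$ is the Zariski sheafification of $K$ on smooth schemes.
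* Coley and Weibel [CW] gave localization sequences and a coniveau spectral sequence for $G$, and a Gersten resolution for $\mathbb A^n\times\operatorname{Spec}\Gamma_+$.
* Sarazola, Shapiro and Zakharevich [SSZ] computed $G(\operatorname{Spec}A)$ for every *finite* commutative monoid $A$.

To my knowledge, the spectrum $G(X)$ has not been determined even for $\mathbb P^2$, nor $K'(X)$ for a general fan.

### New results

Let $\Delta$ be a finite fan in a lattice $N$ of rank $n$, with dual lattice $M$ and monoid scheme $X_\Delta$. Its *skeleton*, due up to sign to Fang, Liu, Treumann and Zaslow [FLTZ], is
$$\Lambda_\Delta=\bigcup_{\sigma\in\Delta}\big((\sigma^\perp+M)/M\big)\times\sigma\ \subset\ (M_{\mathbb R}/M)\times N_{\mathbb R}.$$
For a subgroup $H\le M$, let $\Delta_H=\{\sigma\in\Delta:\sigma\subset H^\perp\}$ and let $V_H$ be the linear span of these cones. Put $d_H=\dim V_H$ and $\overline H=V_H^\perp\cap M$. Let $\Lambda_H$ be the skeleton of $\Delta_H$, regarded as a fan in the lattice $N\cap V_H$.

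**Theorem A.** *For every fan $\Delta$,*
$$K'(X_\Delta)\simeq\Sigma^nD(\Lambda_\Delta^+),\qquad G(X_\Delta)\simeq\bigoplus_{H\le M}\mathbb S[B(\overline H/H)]\wedge\Sigma^{d_H}D(\Lambda_H^+).$$

For $x\in X$ put $\Gamma_x=\mathcal O_{X,x}^\times$. Call $X$ *integral* if it is irreducible with cancellative stalks. Then every $\Gamma_x$ is a subgroup of the unit group $M$ at the generic point. For $H\le M$, let $X_H$ be the open set $\{x:H\subset\Gamma_x\}$ with the sheaf of $H$-orbits $\mathcal O_X/H$ as structure sheaf.

**Theorem B.** *Let $X$ be integral of finite type, with $M/\Gamma_x$ torsion-free for all $x$. (This holds if $X$ is normal.) Then*
$$G(X)\simeq\bigoplus_{H\le M}K'(X_H),$$
*and the natural map $K'(X)\to G(X)$ is split injective.*

The hypothesis cannot be dropped (Example 7.4).

For a locally compact Hausdorff space $T$, let $C_c(T)$ be the spectrum associated with the spaces $\operatorname{Map}_*(T^+,S^k)$. In §2 we define a poset $P(X)$ of pairs $p=(x,H)$ with $H\le\Gamma_x$. Each pair determines an integral closed subscheme $Z_p$ with generic unit group $M_p=\Gamma_x/H$. In §4 we attach to an integral scheme $Z$ with generic unit group $M$ a totally disconnected $M$-space $\Omega_Z=\coprod_{z\in Z}M/\Gamma_z$.

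**Theorem C.** *For integral $Z$ of finite type, $K'(Z)\simeq C_c(\Omega_Z)_{hM}$. For every monoid scheme $X$ of finite type,*
$$G(X)\simeq\operatorname*{hocolim}_{p\in P(X)}\ C_c(\Omega_{Z_p})_{hM_p},$$
*where the transition maps are induced by extension by zero.*

If $X$ is the spectrum of a group with zero or of a finite monoid, every $Z_p$ is a point. Theorem C then reads $G(X)\simeq\bigoplus_p\mathbb S[BM_p]$, which recovers the known splittings.

Section 7 gives closed formulas for $G(\mathbb A^n)$ and $G(\mathbb P^n)$. It also shows that the image of K-theory in G-theory need not split off, contrary to a hope expressed in [CLS, §5.3.2].

**Sources of ideas.** Deducing localization from the relative $S_\bullet$-construction follows Staffeldt [St], and the dévissage argument is Quillen's [Q]. The spaces $\Omega_Z$ are analogues of the unit spaces of Wiener–Hopf groupoids [MR]. Homotopy orbit formulas of this kind occur in scissors congruence K-theory [BGMMZ]; compare also [Li]. The retraction in §5 is a K-theoretic form of Gröbner degeneration. Theorem A was suggested by toric mirror symmetry [FLTZ, Ku], which is not used in the proof.

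## 2. Coherent sheaves and their supports

Monoids are commutative with $0$ and $1$, and they act on pointed sets. Schemes are monoid schemes of finite type, not necessarily separated. We use the basic facts of [CLS, §§2–3].

The space $X$ is finite. Write $A_x$ for the stalk at $x$, $\mathfrak m_x$ for its maximal ideal, and $U_x=\operatorname{Spec}A_x$ for the smallest open neighbourhood of $x$. The nonempty principal open subsets of $U_x$ are the $U_y$ with $y\in U_x$. A quasi-coherent sheaf is a family of $A_x$-sets $F_x$ compatible with localization. It is coherent if each $F_x$ is finitely generated. All subsheaves are assumed quasi-coherent.

For coherent $F$, the linearization $\mathbb Z[F_x]$ is a finite module over the noetherian ring $\mathbb Z[A_x]$. So subsheaves of $F$ are coherent and satisfy the ascending chain condition. The Artin–Rees lemma also carries over: for an ideal sheaf $J$, a subsheaf $F'\subset F$ and $k\ge0$,
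$$J^nF\cap F'\subset J^kF'\quad\text{for }n\gg0.$$

Let $E$ be an $A_x$-set killed by a power of $\mathfrak m_x$. Let $\iota_xE$ be the sheaf with stalk $E$ on the closure of $x$ and stalk $0$ elsewhere. It is quasi-coherent, because each element of $A_x$ acts on $E$ either bijectively or nilpotently.

**Lemma 2.1.** *Let $x\in X$, and let $J$ be the ideal sheaf of the closed set $X\setminus U_x$.*

1. *If $F$ is quasi-coherent, every finitely generated $A_x$-subset of $F_x$ is the stalk of a coherent subsheaf of $F$.*
2. *A coherent sheaf with $F_x=0$ is killed by a power of $J$.*
3. *Let $F$ be coherent with $F_x$ killed by a power of $\mathfrak m_x$, and let $F'\subset F$. For $n\gg0$ the natural map $J^nF\to\iota_xF_x$ is injective, and the preimage of $\iota_xF'_x$ under it is $J^nF\cap F'$.*

*Proof.* (1) Start on $U_x$ and add one point at a time. Suppose a coherent $F'\subset F$ is defined on an open set $U$. Choose $z\notin U$ with $V=U_z\setminus\{z\}\subset U$. Let $E\subset F_z$ consist of the elements whose image lies in $F'_y$ for all $y\in V$.

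Fix $y\in V$, and let $U_y$ be the principal open set defined by $s\in A_z$. Suppose $f\in F_z$ maps into $F'_y$. For each $w\in V$, $f$ is a section of $F'$ over $U_w\cap U_y$, so $s^kf$ maps into $F'_w$ for $k\gg0$. Hence $E$ localizes to $F'_y$. Take for $F'_z$ a finitely generated subset of $E$ with the same localizations on $V$.

(2) For $s\in J_z$, the principal open set of $s$ lies in $U_x$. So $F_z[s^{-1}]=0$. Now use that $F_z$ and $J_z$ are finitely generated.

(3) The map $F\to\iota_xF_x$ is an isomorphism on $U_x$. So the kernel of its linearization at any $z$ is killed by a power of $J_z$. By Artin–Rees, this kernel meets $\mathbb Z[J^nF_z]$ trivially for $n\gg0$.

Let $F''\subset F$ be the preimage of $\iota_xF'_x$. By (2), $J^kF''\subset F'$ for some $k$. Hence $J^nF\cap F''\subset F'$ for $n\gg0$. ∎

Let $P(X)$ be the set of pairs $p=(x,H)$ with $H\le\Gamma_x$. Put $M_p=\Gamma_x/H$ and $\mathcal R_p=\iota_x(M_{p+})$. Let $\mathcal O_p$ be the image of $\mathcal O_X\to\mathcal R_p$, and let $Z_p$ be its relative spectrum over $X$.

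The scheme $Z_p$ is integral. Its points are those $z$ in the closure of $x$ for which $A_z\to\mathcal O_{p,z}$ is local, that is, no element of $\mathfrak m_z$ maps to $1\in M_p$. Its unit group at $z$ is $\Gamma_z/H_z$, where $H_z=\ker(\Gamma_z\to M_p)$.

Write $q\le p$ if $q=(z,H_z)$ for some $z\in Z_p$. In that case $\mathcal O_q$ is the quotient of $\mathcal O_p$ by the prime ideal sheaf of $z$, so $Z_q$ is the reduced closure of $z$ in $Z_p$. Hence $\le$ is a partial order.

Define the *support* of a coherent sheaf by
$$\operatorname{supp}F=\{(z,\operatorname{Stab}_{\Gamma_z}f): f\in F_z,\ f\notin\mathfrak m_zf\}\subset P(X).$$
For $F'\subset F$ we have $\operatorname{supp}F=\operatorname{supp}F'\cup\operatorname{supp}F/F'$.

A *fractional ideal of type $p$* is a nonzero coherent subsheaf $I\subset\mathcal R_p$. Its stalks are nonzero exactly on the closure of $x$. A non-base element $f\in I_z$ has stabilizer $H_z$, and $f\notin\mathfrak m_zf$ if and only if $z\in Z_p$. Therefore
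$$\operatorname{supp}I=\{q:q\le p\}.\tag{2.1}$$

**Lemma 2.2.** *Every coherent sheaf has a finite filtration whose quotients are fractional ideals.*

*Proof.* By the ascending chain condition, it suffices to find a fractional ideal in any $F\neq0$. Choose $x$ with $F_x\ne0$ and $F_y=0$ for all other $y\in U_x$. Then a power of $\mathfrak m_x$ kills $F_x$. So $F_x$ contains a non-base element $f$ killed by $\mathfrak m_x$, and $A_xf\cong M_{p+}$ for some $p=(x,H)$. Apply Lemma 2.1(1) to $A_xf$, and then Lemma 2.1(3). ∎

## 3. Localization with supports

A category $\mathcal C$ of coherent sheaves closed under subobjects, quotients and extensions is a Waldhausen category. Its cofibrations are the monomorphisms and its weak equivalences are the isomorphisms. The groupoid $iS_k\mathcal C$ is equivalent to that of flags $0=F_0\subset\dots\subset F_k$. The resulting K-theory agrees with the Q-construction ([W, §1.9], [CLS, §5.3]), and its spectrum structure can equally be obtained from the wedge sum on $|iS_\bullet\mathcal C|$.

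For a downward closed set $Q\subset P(X)$, let $G^Q(X)$ be the K-theory of the sheaves with support in $Q$. For closed $W\subset X$, let $G^Q_W(X)$ be the K-theory of those that also vanish outside $W$.

Let $\mathcal T^Q_x$ be the category of finitely generated $A_x$-sets that are killed by a power of $\mathfrak m_x$ and whose non-base elements have stabilizers $H$ with $(x,H)\in Q$.

**Proposition 3.1.** *Let $x\in W$, with $W$ and $W'=W\setminus\{x\}$ both closed. The stalk at $x$ gives a cofibre sequence*
$$G^Q_{W'}(X)\to G^Q_W(X)\to K(\mathcal T^Q_x),$$
*and the inclusion of the single orbits gives an equivalence*
$$\bigoplus_{H:\,(x,H)\in Q}\mathbb S[B(\Gamma_x/H)]\simeq K(\mathcal T^Q_x).$$

*Proof.* Call the three categories $\mathcal D$, $\mathcal C$ and $\mathcal T$. Since $U_x\cap W=\{x\}$, the stalk functor maps $\mathcal C$ to $\mathcal T$. By [W, Corollary 1.5.7],
$$|iS_\bullet\mathcal D|\to|iS_\bullet\mathcal C|\to|iS_\bullet S_\bullet(\mathcal D\to\mathcal C)|$$
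is a homotopy fibration of connected spaces. It suffices to show that the stalk functor identifies the last space with $|iS_\bullet\mathcal T|$.

Fix $k$. Let $\mathcal M_k$ be the category of flags $F_\bullet$ of length $k$ in $\mathcal C$. A morphism $F'_\bullet\to F_\bullet$ is a monomorphism $u:F'_k\to F_k$ that is bijective at $x$ and satisfies $u^{-1}F_i=F'_i$. The groupoid $iS_kS_n(\mathcal D\to\mathcal C)$ is equivalent to the groupoid of chains of $n$ morphisms in $\mathcal M_k$. By [W, Lemma 1.6.5], realizing in $n$ gives $B\mathcal M_k$. So it suffices to prove that $\mathcal M_k\to iS_k\mathcal T$ is a homotopy equivalence.

We use Quillen's Theorem A. Fix a flag $E_\bullet$ in $\mathcal T$ with top term $E$. The comma category $\mathcal I$ consists of flags $F_\bullet$ with an isomorphism $(F_\bullet)_x\cong E_\bullet$.

Let $R$ be the set of coherent subsheaves $F\subset\iota_xE$ with $F_x=E$, each with the flag $F\cap\iota_xE_\bullet$. It is nonempty by Lemma 2.1(1), and it is closed under finite intersections. Its members lie in $\mathcal C$. Indeed, $E$ has a finite filtration with quotients $M_{p+}$, where $p=(x,H)\in Q$. This induces a filtration of $F$ by fractional ideals of those types, and (2.1) applies.

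By Lemma 2.1(3), for every object $F_\bullet$ of $\mathcal I$ and $n\gg0$, the subobject $J^nF_k$ with its induced flag is isomorphic to a member of $R$. Hence any two objects of $\mathcal I$ receive morphisms from a third. Two parallel morphisms $F'_\bullet\rightrightarrows F_\bullet$ agree on $J^nF'_k$ for $n\gg0$, because $J^nF_k$ embeds in $\iota_xE$. So $\mathcal I$ is cofiltered, hence contractible. This proves the first claim.

Let $\mathcal T_0\subset\mathcal T$ consist of the objects killed by $\mathfrak m=\mathfrak m_x$. For the inclusion of Q-constructions, the comma category over $E$ is equivalent to the poset $L(E)$ of pairs $E_0\subset E_1\subset E$ with $\mathfrak mE_1\subset E_0$, ordered by inclusion of intervals. The inequalities
$$(E_0,E_1)\le(E_0\cap\mathfrak mE,\ E_1)\ge(E_0\cap\mathfrak mE,\ E_1\cap\mathfrak mE)\tag{3.1}$$
show that $L(E)\simeq L(\mathfrak mE)\simeq\dots\simeq L(0)$, which is a point. Thus $K(\mathcal T_0)\simeq K(\mathcal T)$.

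Objects of $\mathcal T_0$ are finite wedges of orbits, and subobjects have unique complements. So $iS_\bullet\mathcal T_0$ is the bar construction of the free symmetric monoidal groupoid on $\coprod_HB(\Gamma_x/H)$. The Barratt–Priddy–Quillen–Segal theorem [Se] finishes the proof. ∎

**Checking on layers.** Choose closed sets $\emptyset=W_0\subset\dots\subset W_r=X$, adding one point at a time. This filters $G^Q(X)$ with cofibres $K(\mathcal T_x^Q)$, which we call the *layers*. A filtered map is an equivalence if it is so on each layer. A filtered sequence with zero composite is a cofibre sequence if it is so on each layer. For example, for $U=X\setminus W$ we obtain a cofibre sequence, natural in $Q$:
$$G^Q_W(X)\to G^Q(X)\to G^{Q\cap P(U)}(U).\tag{3.2}$$

**The theory $K'$.** Let $X$ be integral. If $(z,H')\le(x,H)$, then $H'=H\cap\Gamma_z$. So the pairs with trivial subgroup form a downward closed set $Q$. By Lemma 2.2, the sheaves supported in $Q$ are those in which all non-base elements have trivial stabilizer. We call them *stabilizer-free*.

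Their K-theory is the spectrum $K'(X)$ of [HW1]. Recall that a sheaf is *partially cancellative* (pc) if $af=bf\neq *$ implies $a=b$ in every stalk. Such sheaves are stabilizer-free, and stabilizer-free fractional ideals are pc. Moreover, if $F_1/F_0$ and $F/F'$ are pc subquotients of $F$, then so is $F_1/(F_0\cap F')$. So the argument (3.1), with $F'$ in place of $\mathfrak mE$, applies along the filtration of Lemma 2.2. From now on we model $K'(X)$ by stabilizer-free sheaves.

## 4. The space $\Omega_X$ and the proof of Theorem C

Until the last proof of this section, $X$ is integral, with generic unit group $M$ written multiplicatively.

A *graded sheaf* is a quasi-coherent sheaf $F$ with functions $\deg:F_x\setminus\{*\}\to M$. These must be compatible with localization and satisfy $\deg(af)=a\deg f$ whenever $af\ne*$. Graded sheaves have trivial stabilizers. Let $K^{\rm gr}(X)$ be the K-theory of coherent graded sheaves and degree-preserving maps. The group $M$ acts on it by shifting degrees.

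Subsheaves, quotients and $\iota_x$ preserve gradings, so the proofs of Lemma 2.2 and Proposition 3.1 apply unchanged. The graded orbits are the cosets $(g\Gamma_x)_+$, and these have no nontrivial automorphisms. So the layer of $K^{\rm gr}(X)$ at $x$ is $\mathbb S[M/\Gamma_x]$.

Forgetting degrees is $M$-invariant. On layers it induces the standard equivalence $\mathbb S[M/\Gamma_x]_{hM}\simeq\mathbb S[B\Gamma_x]$. Hence
$$K^{\rm gr}(X)_{hM}\simeq K'(X).\tag{4.1}$$

For a graded sheaf $F$, define the set
$$\Omega(F)=\coprod_{x\in X}(F_x\setminus\{*\})/\Gamma_x.$$
Give it the topology with basis the sets $\Omega(F'')\setminus\Omega(F')$, for coherent $F'\subset F''\subset F$. If $F'$ is coherent, then $\Omega(F')$ is an open and closed subspace of $\Omega(F)$. If $F$ is coherent too, the complement is homeomorphic to $\Omega(F/F')$.

Let $\mathcal R$ be the constant sheaf $M_+$ with its tautological grading, and put
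$$\Omega_X=\Omega(\mathcal R)=\coprod_{x\in X}M/\Gamma_x.$$
For example, $\Omega_{\mathbb A^1}=\mathbb Z\cup\{\infty\}$, where the intervals $[k,\infty]$ form a neighbourhood basis of $\infty$.

**Lemma 4.1.** *The space $\Omega_X$ is Hausdorff and has a basis of compact open sets. For coherent graded $F$, the space $\Omega(F)$ is compact Hausdorff and $\deg:\Omega(F)\to\Omega_X$ is a local homeomorphism.*

*Proof.* *Separation.* Let $(x,g\Gamma_x)$ and $(y,g'\Gamma_y)$ be distinct points. We find a coherent $I\subset\mathcal R$ such that $\Omega(I)$ contains exactly one of them. If $x=y$, then $g\notin g'A_x$ or $g'\notin gA_x$, and Lemma 2.1(1) applies.

Otherwise we may assume $x\notin U_y$. Choose $I$ with both points in $\Omega(I)$, and let $J$ be the ideal sheaf of $X\setminus U_y$. Then $(J^nI)_y=I_y$. For $n\gg0$, Artin–Rees gives $(J^nI)_x\cap gA_x\subset g\mathfrak m_x$, so $g\notin(J^nI)_x$.

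*Compactness.* Given an open cover of $\Omega(F)$, choose $F'\subset F$ maximal such that $\Omega(F')$ is covered by finitely many members. Suppose $F'\ne F$. Then $F/F'$ contains a nonzero subsheaf $I\subset\iota_x(g\Gamma_x)_+$. The space $\Omega(I)$ has exactly one point over $x$. Every nonzero subsheaf of $I$ has full stalk at $x$, so the sets $\Omega(I')$ with $0\neq I'\subset I$ form a neighbourhood basis of that point. One of them lies in a member of the cover. This contradicts maximality.

*Local homeomorphism.* It suffices to filter $F$ with quotients isomorphic to subquotients of coherent subsheaves of $\mathcal R$. Then $\Omega(F)$ is a finite disjoint union of compact open subsets of $\Omega_X$. By Lemma 2.2 and the ascending chain condition, we need only find a nonzero subsheaf of this form in a nonzero $F\subset\iota_x(g\Gamma_x)_+$.

Choose a coherent $I\subset\mathcal R$ with $I_x=gA_x$. The natural map $I\to\iota_x(g\Gamma_x)_+$ preserves degrees, so it is injective outside its kernel $I'$. Its image is therefore $I/I'$. This image meets $F$ nontrivially, since both have full stalk at $x$. ∎

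Since spheres are absolute neighbourhood retracts, $C_c$ has the following standard properties. It is a homotopy invariant contravariant functor of $T^+$. It takes cofiltered limits of the spaces $T^+$ to colimits. For closed $T'\subset T$ there is a cofibre sequence
$$C_c(T\setminus T')\to C_c(T)\to C_c(T').\tag{4.2}$$

**Proposition 4.2.** *There is an $M$-equivariant equivalence $K^{\rm gr}(X)\simeq C_c(\Omega_X)$. Hence $K'(X)\simeq C_c(\Omega_X)_{hM}$.*

*Proof.* Let $T^+$ be a pointed profinite set. Let $\operatorname{Cov}(T)$ be the groupoid of compact Hausdorff spaces with a local homeomorphism to $T$, under disjoint union. These are the finite covering spaces of $T^+$ with empty fibre over the base point.

Both the group completion $K(\operatorname{Cov}T)$ and $C_c(T)$ are contravariant functors of $T^+$. Each is the colimit of its values on the finite quotients of $T^+$. On finite pointed sets both take wedges to products and $S^0$ to $\mathbb S$, so both are canonically the function spectrum into $\mathbb S$. Thus $K(\operatorname{Cov}T)\simeq C_c(T)$, naturally in $T^+$.

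By Lemma 4.1, $F\mapsto\Omega(F)$ takes values in $\operatorname{Cov}(\Omega_X)$. It takes wedges to disjoint unions, subsheaves to open and closed subspaces, and quotients to complements. It therefore defines an equivariant symmetric monoidal map from the $S_\bullet$-construction to the bar construction of $\operatorname{Cov}(\Omega_X)$. This gives an equivariant map $K^{\rm gr}(X)\to C_c(\Omega_X)$.

For closed $W\subset X$, let $\Omega|_W$ be the part of $\Omega_X$ over $W$. For a nonzero coherent $I\subset\iota_x(g\Gamma_x)_+$, the set $\deg\Omega(I)$ is open, lies over the closure of $x$, and has exactly one point over $x$. Hence $\Omega|_W$ is open and each stratum $M/\Gamma_x$ is discrete.

Our map sends the sheaves vanishing outside $W$ into $\operatorname{Cov}(\Omega|_W)$. By (4.2), on layers it is the canonical equivalence $\mathbb S[M/\Gamma_x]\to C_c(M/\Gamma_x)$. The last claim follows from (4.1). ∎

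We will need the following case of the homotopy invariance of [HW1].

**Corollary 4.3.** *For a finitely generated abelian group $\Gamma$, the free sheaf of rank one gives an equivalence $\mathbb S[B\Gamma]\simeq K'(\operatorname{Spec}\Gamma_+\times\mathbb A^k)$.*

*Proof.* Here $\Omega=(\mathbb Z\cup\{\infty\})^k$. The homology of $C_c(\Omega)$ is the group of compactly supported locally constant integer-valued functions, in degree $0$. The indicator functions of the orthants $\prod_i[a_i,\infty]$, $a\in\mathbb Z^k$, form a basis. They are the classes of the graded free sheaves of rank one. So these sheaves give an equivalence $\mathbb S[M/\Gamma]\simeq K^{\rm gr}$. Take homotopy orbits. ∎

**Proof of Theorem C.** The first claim is Proposition 4.2. Now let $X$ be arbitrary. Direct image identifies the stabilizer-free sheaves on $Z_p$ with a full subcategory of the coherent sheaves on $X$, and these subcategories increase with $p$. We obtain a map
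$$\operatorname*{hocolim}_{p\in P(X)}K'(Z_p)\to G(X),$$
compatible with the filtration by closed subsets of $X$.

Fix $x$. The layer of $K'(Z_p)$ at $x$ is $\mathbb S[BM_q]$ if there is a (necessarily unique) $q\le p$ over $x$, and is zero otherwise. As a diagram in $p$, it is therefore the sum, over all $q$ above $x$, of the left Kan extensions of $\mathbb S[BM_q]$ along $\{q\}\subset P(X)$. Its homotopy colimit is $\bigoplus_q\mathbb S[BM_q]$. By Proposition 3.1 this maps by an equivalence to the layer of $G(X)$.

Finally, let $q\le p$. Then $M_q\subset M_p$, and $\mathcal R_q$ is a graded sheaf on $Z_p$. By Lemma 4.1, $\Omega_{Z_q}\to\Omega_{Z_p}$ is an $M_q$-equivariant open embedding. The functors used in (4.1) and Proposition 4.2 commute with these inclusions. So the transition maps are induced by extension by zero. ∎

## 5. Proof of Theorem B

The main step is a retraction of $G$ onto $K'$. We build it by moving a sheaf along a one-parameter subgroup and specializing at $0$.

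**Proposition 5.1.** *Let $Y$ be integral, with generic unit group $M$. Suppose that the torsion subgroup $M_{\rm tor}$ lies in every $\Gamma_y$. Then $K'(Y)\to G(Y)$ has a retraction.*

*Proof.* For $L\le M$, let $G^L(Y)$ be $G^Q(Y)$ for the downward closed set $Q=\{(y,H):H\subset L\}$. Thus $G^M=G$ and $G^{1}=K'$.

*Step 1: specialization maps.* Fix a homomorphism $\lambda:M\to\mathbb Z$. Let $t$ be the coordinate on $\mathbb A^1$, so that $Y\times\mathbb A^1$ has generic unit group $M\times t^{\mathbb Z}$. Put
$$\tilde L=\{ht^{\lambda(h)}:h\in L\}.$$
Let $\alpha:Y\times\mathbb G_m\to Y$ be given by $a\mapsto at^{\lambda(a)}$. Explicitly, $(\alpha^*F)_y=F_y\wedge\mathbb Z_+$, with action
$$at^j\cdot(f,k)=(af,\ k+j-\lambda(a)).$$
The stabilizer of $(f,k)$ is $\{ht^{\lambda(h)}:hf=f\}$. So the exact functor $\alpha^*$ induces $G^L(Y)\to G^{\tilde L}(Y\times\mathbb G_m)$.

Multiplication by $t$ is an automorphism of this functor, so the map extends to $\mathbb S[S^1]\wedge G^L(Y)$. Fix a map $\Sigma\mathbb S\to\mathbb S[S^1]$ representing the fundamental class. We obtain
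$$\theta:\Sigma G^L(Y)\to G^{\tilde L}(Y\times\mathbb G_m).$$

The unit group of $Y\times\mathbb A^1$ at $(y,0)$ is $\Gamma_y$, and $\tilde L\cap\Gamma_y=L\cap\ker\lambda\cap\Gamma_y$. Checking on layers, the zero section gives $G^{L\cap\ker\lambda}(Y)\simeq G^{\tilde L}_{Y\times0}(Y\times\mathbb A^1)$. So (3.2) becomes a cofibre sequence
$$G^{\tilde L}(Y\times\mathbb A^1)\xrightarrow{j^*}G^{\tilde L}(Y\times\mathbb G_m)\xrightarrow{\partial}\Sigma G^{L\cap\ker\lambda}(Y).$$
Define
$$\operatorname{sp}_\lambda=\Sigma^{-1}(\partial\theta):G^L(Y)\to G^{L\cap\ker\lambda}(Y).$$
This map is natural for inclusions of subgroups $L$.

*Step 2: for $L=1$, the map $\operatorname{sp}_\lambda:K'(Y)\to K'(Y)$ is an equivalence.* Equivalently, we must show that
$$(j^*,\theta):K'(Y\times\mathbb A^1)\oplus\Sigma K'(Y)\to K'(Y\times\mathbb G_m)\tag{5.1}$$
is an equivalence.

Let $B$ be a point, $\mathbb A^1$ or $\mathbb G_m$. Filter $K'(Y\times B)$ by the closed sets $W\times B$. Checking on layers, the cofibre obtained on adding a point $y$ to $W$ maps by restriction to $K'_{y\times B}(U_y\times B)$, and this map is an equivalence. So is the direct image map
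$$K'(\operatorname{Spec}\Gamma_{y+}\times B)\to K'_{y\times B}(U_y\times B).$$
These functors commute with $j^*$, $\alpha^*$ and $t$. We may therefore assume $Y=\operatorname{Spec}\Gamma_+$.

By Corollary 4.3, the map (5.1) is then
$$\mathbb S[B\Gamma]\oplus\Sigma\mathbb S[B\Gamma]\to\mathbb S[B\Gamma\times S^1].$$
On homology, the first component is $w\mapsto w\times1$. The second is the Pontryagin product $w\mapsto(\mathrm{id},\lambda)_*w\cdot(1\times[S^1])$. Projecting to $B\Gamma$ shows that $(\mathrm{id},\lambda)_*w=w\times1+w'\times[S^1]$ for some $w'$. Since $[S^1]^2=0$, the second component is $w\mapsto w\times[S^1]$. By the Künneth formula, (5.1) is a homology isomorphism of connective spectra, hence an equivalence.

*Step 3.* Choose $\lambda_1,\dots,\lambda_n$ with common kernel $M_{\rm tor}$. The composite $\operatorname{sp}_{\lambda_n}\cdots\operatorname{sp}_{\lambda_1}$ maps $G(Y)$ to $G^{M_{\rm tor}}(Y)$.

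The finite group $M_{\rm tor}$ consists of global units, so the fixed points $F^h$ of each $h\in M_{\rm tor}$ form a subsheaf. The functor
$$F\mapsto F\Big/\bigcup_{1\ne h\in M_{\rm tor}}F^h$$
is exact, and it induces a retraction $G^{M_{\rm tor}}(Y)\to K'(Y)$.

We now have a map $G(Y)\to K'(Y)$. By naturality in $L$ and Step 2, its restriction to $K'(Y)$ is an equivalence. Compose with the inverse of that equivalence. ∎

**Proof of Theorem B.** The scheme $X_H$ is integral, with generic unit group $M/H$ and unit groups $\Gamma_x/H$. These contain the torsion of $M/H$, since $M/\Gamma_x$ is torsion-free. Proposition 5.1 gives retractions $r_H:G(X_H)\to K'(X_H)$. The case $H=1$ proves the last claim of the theorem.

Restricting to the open set underlying $X_H$ and taking $H$-fixed points is an exact functor. It preserves coherence because $H$ is finitely generated. Call the induced map $\operatorname{Fix}_H:G(X)\to G(X_H)$, and put $\Phi_H=r_H\operatorname{Fix}_H$.

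Call a finite set $\mathcal H$ of subgroups of $M$ *stable* if it is closed under $H\mapsto H\cap\Gamma_x$ for all $x$. Then $\{(x,H):H\in\mathcal H,\ H\subset\Gamma_x\}$ is downward closed. Write $G^{\mathcal H}$ for the corresponding spectrum. By Lemma 2.2, it is the K-theory of the sheaves whose non-base elements all have stabilizers in $\mathcal H$.

Each subgroup $H$ lies in a smallest stable set $\mathcal H(H)$, and is its largest member. Hence $G(X)$ is the filtered colimit of the $G^{\mathcal H}$.

Let $H$ be maximal in a stable set $\mathcal H$. Then $\mathcal H'=\mathcal H\setminus\{H\}$ is stable. On $G^{\mathcal H}$, the functor $\operatorname{Fix}_H$ takes values in stabilizer-free sheaves on $X_H$. As a map to $K'(X_H)$ it therefore agrees with $\Phi_H$. It vanishes on $G^{\mathcal H'}$. The sequence
$$G^{\mathcal H'}\to G^{\mathcal H}\xrightarrow{\operatorname{Fix}_H}K'(X_H)\tag{5.2}$$
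is a cofibre sequence. Indeed, on the layer at $x$ the second map is the projection onto the summand $\mathbb S[B(\Gamma_x/H)]$ if $H\subset\Gamma_x$. If $H\not\subset\Gamma_x$, the first two layers agree and the third is zero.

We claim that $(\Phi_H)_{H\in\mathcal H}:G^{\mathcal H}\to\bigoplus_{H\in\mathcal H}K'(X_H)$ is an equivalence. By induction on $|\mathcal H|$, this holds for $\mathcal H'$. The maps indexed by $\mathcal H'$ are defined on all of $G(X)$, so they provide a retraction of the first map in (5.2). Hence (5.2) splits, and the claim follows.

For each $H$, choose a section $s_H:K'(X_H)\to G^{\mathcal H(H)}$ of $\operatorname{Fix}_H$. It splits (5.2) whenever $H$ is maximal in $\mathcal H$. By induction, the $s_H$ give an equivalence $\bigoplus_{H\in\mathcal H}K'(X_H)\to G^{\mathcal H}$ for every stable $\mathcal H$. Passing to the colimit on homotopy groups shows that $\bigoplus_{H\le M}K'(X_H)\to G(X)$ is an equivalence. ∎

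## 6. Proof of Theorem A

We now write $M$ additively. The points of $X_\Delta$ are the cones $\sigma$, with $A_\sigma=(\sigma^\vee\cap M)_+$ and $\Gamma_\sigma=\sigma^\perp\cap M$. Put $\Omega=\Omega_{X_\Delta}$ and
$$\Theta=(\Omega\times M_{\mathbb R})/M.$$

*Step 1: $K'(X_\Delta)\simeq\Sigma^nC_c(\Theta)$.* For a spectrum with an action of $\mathbb Z$ generated by $g$, the homotopy orbits and homotopy fixed points are the cofibre and fibre of $1-g$. Iterating gives $E_{hM}\simeq\Sigma^nE^{hM}$ for any spectrum $E$ with $M$-action.

The space $M_{\mathbb R}$ is a cocompact model of $EM$, and
$$\operatorname{Map}_M\big(M_{\mathbb R},\operatorname{Map}_*(\Omega^+,S^k)\big)=\operatorname{Map}_*(\Theta^+,S^k).$$
Spectrification commutes with finite homotopy limits, so $C_c(\Omega)^{hM}\simeq C_c(\Theta)$. Now apply Proposition 4.2.

*Step 2: a proper map $\Theta\to\Lambda_\Delta$.* For each primitive ray generator $\rho$ of $\Delta$, define $h_\rho:\Omega\to\mathbb Z\cup\{\infty\}$ by
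$$h_\rho(\sigma,m+\Gamma_\sigma)=\begin{cases}\langle m,\rho\rangle&\rho\in\sigma,\\ \infty&\rho\notin\sigma.\end{cases}$$
For integers $(k_\rho)$, the set $\{h_\rho\ge k_\rho\text{ for all }\rho\}$ is $\Omega(I)$, where $I$ is the coherent fractional ideal of the Weil divisor $-\sum k_\rho D_\rho$. By Lemma 4.1 these sets are compact and open, and they cover $\Omega$. It follows that each $h_\rho$ is continuous.

To a point $\omega=(\sigma,m+\Gamma_\sigma)$ attach the closed convex set
$$C_\omega=m-\sigma^\vee=\{u\in M_{\mathbb R}:\langle u,\rho\rangle\le h_\rho(\omega)\text{ for all }\rho\}.$$
Identify $M_{\mathbb R}$ with $N_{\mathbb R}$ by an inner product. Let $\pi_\omega$ be the nearest-point projection onto $C_\omega$, and define
$$\varphi:\Omega\times M_{\mathbb R}\to M_{\mathbb R}\times N_{\mathbb R},\qquad\varphi(\omega,v)=(\pi_\omega v,\ v-\pi_\omega v).$$
This map is equivariant, where $M$ translates the first factor of the target.

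*Continuity.* Fix $(\omega,v)$ and a ball centred at $\pi_\omega v$. By continuity of the $h_\rho$, the sets $C_{\omega'}$ and $C_\omega$ agree in this ball for all $\omega'$ near $\omega$. By convexity, $\pi_{\omega'}v=\pi_\omega v$. Joint continuity follows because every $\pi_{\omega'}$ is $1$-Lipschitz.

*Properness.* If $\varphi(\omega,v)$ stays bounded, then $v$ is bounded. Also $h_\rho(\omega)\ge\langle\pi_\omega v,\rho\rangle$ is bounded below for every $\rho$, so $\omega$ stays in a compact set.

*Image.* The cone $-\sigma^\vee$ is polar to $\sigma$. By Moreau's decomposition there is a unique expression
$$v-m=a+b,\qquad a\in-\sigma^\vee,\quad b\in\sigma,\quad\langle a,b\rangle=0,$$
and $\varphi(\omega,v)=(m+a,b)$. If $\tau$ is the smallest face of $\sigma$ containing $b$, then $a\in\tau^\perp$. So $\varphi(\omega,v)\in(\tau^\perp+M)\times\tau$.

Thus $\varphi$ descends to a proper map $\bar\varphi:\Theta\to\Lambda_\Delta$. For a subfan $\Delta'$, the part $\Theta_{\Delta'}$ of $\Theta$ over $\Delta'$ is closed, and $\bar\varphi$ maps it into $\Lambda_{\Delta'}$.

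*Step 3: $\bar\varphi$ induces an equivalence on $C_c$.* Let $\sigma$ be maximal in a subfan $\Delta'$, and put $\Delta''=\Delta'\setminus\{\sigma\}$. Let $V$ be the span of $\sigma$, let $\sigma^\circ$ be its relative interior, and put $T_\sigma=\sigma^\perp/\Gamma_\sigma$. Then
$$\Theta_{\Delta'}\setminus\Theta_{\Delta''}=M_{\mathbb R}/\Gamma_\sigma=T_\sigma\times V,\qquad\Lambda_{\Delta'}\setminus\Lambda_{\Delta''}=T_\sigma\times\sigma^\circ.$$

Take $m=0$ and write $v=v_0+v_1\in\sigma^\perp\oplus V$. In Moreau's decomposition, $b\in\sigma^\circ$ if and only if $v_1\in\sigma^\circ$, and then $(a,b)=(v_0,v_1)$. Hence the map
$$\Theta_{\Delta'}^+/\Theta_{\Delta''}^+\to\Lambda_{\Delta'}^+/\Lambda_{\Delta''}^+$$
is the identity of $T_{\sigma+}$ smashed with the collapse $V^+\to(\sigma^\circ)^+$. This collapse is a degree one map of spheres, hence a homotopy equivalence.

By (4.2) and induction on the number of cones, $C_c(\Lambda_\Delta)\simeq C_c(\Theta)$. Since $\Lambda_\Delta^+$ is a finite complex, $C_c(\Lambda_\Delta)=D(\Lambda_\Delta^+)$. This proves the formula for $K'$.

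*Step 4: the formula for $G$.* Theorem B applies to $X_\Delta$. The space underlying $(X_\Delta)_H$ is $\Delta_H$. Since $M/\overline H$ is free, $M/H\cong\overline H/H\times M/\overline H$. Hence
$$(X_\Delta)_H\cong\operatorname{Spec}(\overline H/H)_+\times X_{\Delta_H},$$
with $\Delta_H$ regarded as a fan in $N\cap V_H$. This scheme has the same space $\Omega$ as $X_{\Delta_H}$, and $\overline H/H$ acts trivially on it. Proposition 4.2 gives
$$K'((X_\Delta)_H)\simeq\mathbb S[B(\overline H/H)]\wedge K'(X_{\Delta_H}).$$
Now apply the formula for $K'$ to $\Delta_H$. ∎

## 7. Consequences

For $H\le\mathbb Z^r$, let $s(H)$ be the set of coordinates that do not vanish identically on $H$.

**Corollary 7.1.** *Let $M\subset\mathbb Z^{n+1}$ be the lattice of vectors with coordinate sum zero. Then*
$$G(\mathbb A^n)\simeq\bigoplus_{H\le\mathbb Z^n}\mathbb S\big[B(\mathbb Z^{s(H)}/H)\big],$$
$$G(\mathbb P^n)\simeq\mathbb S^{\oplus(n+1)}\oplus\bigoplus_{0\ne H\le M}\mathbb S\big[B\big((M\cap\mathbb Z^{s(H)})/H\big)\big].$$

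*Proof.* The rays of $\Delta_H$ are those indexed by $i\notin s(H)$. Except for $H=0$ in the case of $\mathbb P^n$, they span a single smooth cone of the fan. Then $K'(X_{\Delta_H})\simeq\mathbb S$ by Corollary 4.3. The remaining summand is $K'(\mathbb P^n)\simeq\mathbb S^{\oplus(n+1)}$ [HW1, §5]. ∎

In particular $G(\mathbb P^1)\simeq\mathbb S\oplus\mathbb S\oplus\bigoplus_{d\ge1}\mathbb S[B(\mathbb Z/d)]$. On $\pi_0$ this is the result of [Sz, CLS].

In contrast with the smooth proper case [HW2], general smooth toric schemes realize every finite stable homotopy type as a summand.

**Corollary 7.2.** *Every finite spectrum is, after a shift, a summand of $K'(X)$ and of $G(X)$ for some open subscheme $X$ of an affine space.*

*Proof.* Let $|\Delta|$ be the support of a fan. The projection $\Lambda_\Delta\to|\Delta|$ is proper and has the proper section $\xi\mapsto(0,\xi)$. So $\Sigma^nD(|\Delta|^+)$ is a summand of $K'(X_\Delta)$, and hence of $G(X_\Delta)$. For the fan of coordinate cones on a finite simplicial complex, $|\Delta|^+$ is the suspension of that complex. Every finite spectrum is a shifted dual of such a suspension. ∎

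The next corollary answers the question in [CLS, §5.3.2] negatively.

**Corollary 7.3.** *There is a smooth toric surface $X$ for which the image of $K_2(X)\to G_2(X)$ is not a direct summand.*

*Proof.* Take the fan in $\mathbb Z^2$ consisting of $0$ and the rays through $(1,1)$ and $(1,-1)$. Then $\Lambda^+$ is a $2$-torus with two cones attached, sharing their apex. The cones are attached along circles of classes $(1,-1)$ and $(1,1)$. The torus splits stably, so
$$\Sigma^\infty\Lambda^+\simeq\Sigma\mathbb S\oplus\Sigma^2\mathbb S\oplus\Sigma(\mathbb S/2),$$
where $\mathbb S/2$ is the mod $2$ Moore spectrum. Theorem A gives
$$K'(X)\simeq\Sigma\mathbb S\oplus\mathbb S\oplus\mathbb S/2.$$

For integral $X$, one has $K_*(X)\cong\bigoplus_{\operatorname{Pic}X}\pi_*\mathbb S[B\mathcal O(X)^\times]$, with one summand for each line bundle [ELY]. Here $\mathcal O(X)^\times$ is trivial. So $K_2(X)=K_0(X)\cdot\eta^2$, where $\eta$ is the Hopf element.

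By Proposition 3.1, $K'_0(X)$ is generated by the classes of $\mathcal O_X$ and of the two boundary divisors $D_i$. Since $[\mathcal O_{D_i}]=[\mathcal O_X]-[\mathcal O(-D_i)]$, the map $K_0(X)\to K'_0(X)$ is onto. The image of $K_2(X)$ in $K_2'(X)$ is therefore $K'_0(X)\cdot\eta^2$.

This image is killed by $2$. It contains $\eta^2$ on the bottom cell of $\mathbb S/2$, which is twice a generator of $\pi_2(\mathbb S/2)\cong\mathbb Z/4$. By Theorem B, $K'_2(X)$ injects into $G_2(X)$. A direct summand killed by $2$ cannot contain a nonzero multiple of $2$. ∎

**Example 7.4 (the hypothesis of Theorem B is needed).** Let $Y=\operatorname{Spec}A$, where $A$ is generated by $a=(1,0)$ and $b=(1,1)$ in $M=\mathbb Z\times\mathbb Z/2$. Let $\delta$ be the class of the closed point.

Here $\Omega_Y=M\cup\{\infty\}$. By Proposition 4.2, $K'_0(Y)$ is the group of $M$-coinvariants of the functions $f:M\to\mathbb Z$ that vanish for $k\ll0$ and are constant for $k\gg0$, where $k$ is the first coordinate. The invariant $\sum_k(f(k,0)-f(k,1))\bmod 2$ shows that $\delta\ne0$. On the other hand, $2\delta=[A]-[aA]=0$.

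In $G_0(Y)$, the $A$-set $E=A/(a\sim b)$ gives $\delta=[E]-[aE]=0$. By Proposition 3.1, $G_0(Y)\cong G_0(\operatorname{Spec}M_+)$, which is free abelian. Since $K'_0(Y)$ has torsion, $K'(Y)$ is not a summand of $G(Y)$.

**Remark 7.5.** Haesemeyer and Weibel define the K-theory spectrum of a matroid as $K'(X_\Delta)$ for its Bergman fan $\Delta$ [HW2]. Theorem A identifies this spectrum for every matroid. They also prove that $K(k)\wedge K'(X_\Delta)$ is the usual G-theory of the toric variety $X_{\Delta,k}$ over any field $k$ [HW2, Theorem 2.6]. Together with that result, Theorem A identifies $G_i(X_{\Delta,k})$ with the reduced $K(k)$-cohomology of $\Lambda_\Delta^+$ in degree $n-i$.
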